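\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}
\begin{center}{\bf The Chow Rings of the Alternating Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{}
\end{center}

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}

Let $G$ be a finite group. Choose a complex representation of $G$ with an
invariant open set $U$ on which $G$ acts freely and whose complement has
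codimension greater than $i$. The group
$$A^i_G=A^i(U/G)$$
is independent of the choices ([T2], [EG]). These groups form the Chow ring
$A^*_G$ of the classifying space of $G$. There is a cycle map
$$\cl: A^i_G \rarr H^{2i}(G,\Z),$$
which in general is neither injective nor surjective. A {\em transferred
Euler class} is the transfer to $G$ of the top Chern class of a
representation of a subgroup.

B. Totaro computed the Chow rings of iterated wreath products of $\Z/p$
and applied the result to the symmetric groups $\Sy_n$ in [T2]. The cycle
map of $\Sy_n$ is split injective, and $A^*_{\Sy_n}/2$ is isomorphic to
$H^*(\Sy_n,\F_2)$. His calculation covers the Sylow $p$-subgroups of the
alternating group $\Al_n$ if $p$ is odd or if $n\equiv 2,3 \pmod 4$. It does
not cover $p=2$ for $n\equiv 0,1\pmod 4$ and $n\geq 8$. In the first such
case, $\Al_8\cong GL_4(\F_2)$, the mod 2 Chow ring of a Sylow subgroup was
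found by A. Ziegler [Z]. The rings $H^*(\Al_n,\F_2)$ were determined for
all $n$ by C. Giusti and D. Sinha [GS], after work of A. Adem, J. Maginnis
and R. J. Milgram [AMM]. To our knowledge, the Chow ring of $\Al_n$ has not
been computed in general, even additively and modulo 2.

We carry out the computation here with integer coefficients. The
argument also applies to Weyl groups, including those of types $D$ and $E$.

\begin{tm}
Let $G$ be an alternating group or a Weyl group.
\begin{enumerate}
\item[(i)] The cycle map identifies $A^*_G$ with the span of the transferred
Euler classes in $H^*(G,\Z)$. This subring is an additive direct summand.
\item[(ii)] There is a unique degree-preserving ring isomorphism
$$\kappa: A^*_G/2 \rarr H^*(G,\F_2)$$
such that $\cl(z)=\kappa(z)^2$ in $H^*(G,\F_2)$.
\end{enumerate}
\end{tm}

\noindent
By (ii), the presentation in [GS] is also a presentation of the rings
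$A^*_{\Al_n}/2$. Statement (ii) is not inherited by subgroups of index 2. It
holds for all products of iterated wreath products of $\Z/2$ by [T2], and
every 2-group is a subgroup of one of these, but it fails for the
extraspecial group $2^{1+4}_+$ by [T1].

The second theorem gives every Chow group of $\Al_n$. Fix a prime $p$. For
a sequence $I=(i_1,\ldots,i_k)$ with $k\geq 1$ and
$0<i_1\leq \cdots \leq i_k$, let
$$m_I=s^{p^k}\,t^{(p-1)(i_1+pi_2+\cdots+p^{k-1}i_k)}.$$
For $r\geq 1$, let $q=p^{r-1}$ and define
$$F_r=\prod_{I}\frac{1}{1-m_I^q},\qquad
C_r=\prod_{I,\ k\geq 2}\frac{1}{1-m_I^q},$$
where $I$ runs over sequences of integers. For odd $p$, let
$E=\prod_I(1+m_I)$, where $I$ runs over sequences with entries in
$\frac12+\Z$.

\begin{tm}
Let $n\geq 2$ and $i>0$. In the $p$-primary part of the finite group
$A^i_{\Al_n}$, the number of cyclic summands of order at least $p^r$ is the
coefficient of $s^nt^i$ in the following series:
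$$\begin{array}{ll}
\dfrac{(1-t)F_1}{1-s}+(1+s)(1+t)\,C_1 & \quad p=2,\ r=1,\\[10pt]
\dfrac{F_2}{1-s}+(1+s)\Big(1-\dfrac{s^4t^2}{1-t^2}\Big)C_2
 & \quad p=2,\ r=2,\\[10pt]
\dfrac{F_r}{1-s}+(1+s)\,C_r & \quad p=2,\ r\geq 3,\\[10pt]
\dfrac{F_1}{1-s}+(1+s)\,E & \quad p \text{ odd},\ r=1,\\[10pt]
\dfrac{F_r}{1-s} & \quad p \text{ odd},\ r\geq 2.
\end{array}$$
\end{tm}

\noindent For example, the Chow groups of $\Al_8$ in codimensions $1$ to $5$ are
$$0,\quad \Z/12,\quad \Z/2\oplus\Z/14,\quad \Z/12\oplus \Z/120,\quad
(\Z/2)^3.$$

The mod 2 calculation is made in section \ref{signed}. A sum of signed
permutation representations is stratified, and the closures of the strata
are covered by linear spaces. An outer automorphism of the dihedral group
of order 8 turns this into an induction which respects the sign character.
The orders of the classes are found in sections \ref{orders}--\ref{odd}.

\section{\bf{Signed Permutations}}
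\label{signed}

Transfers in Chow rings satisfy the projection and double coset formulas
and commute with the cycle map (see [T3, Chapter 2]). In this section, Chow
groups are localized at 2 and cohomology has coefficients in $\F_2$. We say
that $G$ has property (S) if the following conditions hold.
\begin{enumerate}
\item[(S1)] $A^*_G$ is spanned by transferred Euler classes.
\item[(S2)] $A^*_G\otimes A^*_{G'}\rarr A^*_{G\times G'}$ is surjective for
every finite group $G'$.
\item[(S3)] The cycle map $A^i_G/2\rarr H^{2i}(G)$ and the squaring map
$H^i(G)\rarr H^{2i}(G)$ are injective and have the same image, for all $i$.
\end{enumerate}
By (S1), $A^i_G$ is finite for $i>0$. Condition (S3) defines the ring
isomorphism $\kappa$. Squaring in degree $i$ is the stable operation $Sq^i$,
so it commutes with transfers. Hence $\kappa$ commutes with pull-backs and
transfers.

If a subgroup of odd index in $G$ has (S), then so does $G$, since
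restriction followed by transfer is invertible. By (S2) and the K\"unneth
formula, (S) is also preserved by products.

\begin{lm}
\label{wreath}
Let $H$ act on a finite set $I$, and let $G=\mu_2^I\rtimes H$. If the
stabilizer $H_a\subset H$ of every function $a:I\rarr \Z_{\geq 0}$ has {\em (S)},
then $G$ has {\em (S)}.
\end{lm}
\bpf
Let $G_a=\mu_2^I\rtimes H_a$ and $|a|=\sum a(i)$. Let $L_i$ be the real sign
representation of the $i$-th factor of $\mu_2^I$. Then
$V_a=\bigoplus_i L_i^{\oplus a(i)}$ is a representation of $G_a$. Define
\begin{align*}
\theta_a(z)&=\tr_{G_a}^G\big(c_{|a|}(V_a\otimes\com)\cdot z\big),
& z&\in A^*_{H_a},\\
\theta'_a(v)&=\tr_{G_a}^G\big(w_{|a|}(V_a)\cdot v\big), & v&\in H^*(H_a).
\end{align*}
In the sums below, $a$ runs over representatives of the $H$-orbits.

We first show that $\sum\theta_a:\bigoplus A^*_{H_a}\rarr A^*_G$ is
surjective. Let
$$U=(\com^N\setminus 0)^I\subset V=(\com^N)^I,$$
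where $\mu_2^I$ changes the signs of the blocks and $H$ permutes them.
In codimension less than $N$, we have $A^*_G=A^*_G(U)$. For $a$ with values
less than $N$, let $U_a\subset U$ be the locus where, for each $i$, the first
nonzero coordinate of block $i$ is in position $a(i)+1$. The group $\mu_2^I$
acts freely on $U_a$. In each block, omit the initial zeros and apply the map
$$(x_1,\ldots,x_l)\mapsto (x_1^2,\ x_2/x_1,\ \ldots,\ x_l/x_1).$$
This identifies $U_a/\mu_2^I$ with an open set in a permutation
representation of $H_a$. Therefore $A^*_{H_a}\rarr A^*_{G_a}(U_a)$ is
surjective.

The union $Z_d$ of the $U_a$ with $|a|\geq d$ is closed in $U$. There is a
localization sequence
$$A^G_*(Z_{d+1})\rarr A^G_*(Z_d)\rarr
\bigoplus_{|a|=d}A_*^{G_a}(U_a)\rarr 0.$$
The closure $\overline{U}_a$ in $V$ is a linear space with
$V/\overline{U}_a=V_a\otimes \com$. The class on $U_a$ defined by
$z\in A^*_{H_a}$ is lifted to $Z_d$ by pushing $z$ forward along the finite
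map
$$G\times_{G_a}(\overline{U}_a\cap U)\rarr Z_d.$$
The image of this lift in $A^*_G(U)$ is $\theta_a(z)$. Descending induction on
$d$ gives the surjectivity.

Next, $\sum\theta'_a:\bigoplus H^*(H_a)\rarr H^*(G)$ is bijective. This is a
form of Nakaoka's theorem [N]. Indeed, the spectral sequence of
$\mu_2^I\rarr G\rarr H$ has
$$E_2=H^*\big(H,\F_2[x_i: i\in I]\big)=\bigoplus_a H^*(H_a)\cdot x^a$$
by Shapiro's lemma. The Shapiro isomorphism is given by the transfer, so
$v\cdot x^a$ is a permanent cycle which represents $\theta'_a(v)$.

Now let $z_a\in A^*_{H_a}$ and $v_a=\kappa(z_a)$. We have $H_{2a}=H_a$,
and the real representation underlying $V_a\otimes\com$ is $V_{2a}$. Hence
$$\cl\Big(\sum\theta_a(z_a)\Big)=\sum\theta'_{2a}(v_a^2)
=\Big(\sum\theta'_a(v_a)\Big)^2.$$
So the two maps in (S3) have the same image. If the displayed class is zero,
then every $v_a^2$ is zero. Then $v_a=0$ and $z_a$ is divisible by 2. This
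proves (S3). Condition (S1) follows from the surjectivity of $\sum\theta_a$
and the projection formula. Condition (S2) follows from the same
surjectivity for $G\times G'=\mu_2^I\rtimes(H\times G')$.
\epf

Let $B_m=\mu_2\wr\Sy_m$ be the group of signed permutation matrices. It
permutes the $2m$ letters $\pm1,\ldots,\pm m$. The sign character of
$\Sy_{2m}$ restricts to the character of $B_m$ given by the product of the
nonzero matrix entries. We denote both characters by $\chi$. On a product
of such groups, $\chi$ is the product of the characters of the factors. A
superscript $+$ denotes the kernel of $\chi$. Thus $D_m=B_m^+$ is the Weyl
group of type $D$. It has odd index in $\Al_{2m}$ and in $\Al_{2m+1}$.

\begin{lm}
\label{family}
Every group of the form
\begin{equation}
\label{fam}
G=(B_{m_1}\times\cdots\times B_{m_k})^+\times
\Sy_{n_1}\times\cdots\times\Sy_{n_l}
\end{equation}
has {\em (S)}.
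\end{lm}
\bpf
We use induction on $|G|$. If all $m_i$ and $n_j$ are at most 1, then $G$ is
elementary abelian and Lemma \ref{wreath} applies with $H=1$.

The group $D_2\cong\mu_2^2$ is generated by the reflections
$\sigma_\pm=\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
They are exchanged by $\delta=\operatorname{diag}(-1,1)$, and
$B_2=D_2\rtimes\langle\delta\rangle$. Therefore
\begin{equation}
\label{swap}
B_2\wr\Sy_d=D_2^d\rtimes(\langle\delta\rangle\wr\Sy_d)
\cong\mu_2^{\{\pm1,\ldots,\pm d\}}\rtimes B_d.
\end{equation}
The character $\chi$ of $B_2\wr \Sy_d\subset B_{2d}$ is trivial on $D_2^d$ and
nontrivial on $\delta$. So it is the pull-back of the character $\chi$ of the
quotient $B_d$.

The subgroups $B_2\wr\Sy_d\subset B_{2d}$ and
$(B_2\wr\Sy_d)\times B_1\subset B_{2d+1}$ have odd index. So does
$\mu_2^d\rtimes\Sy_d$ in $\Sy_{2d}$ and $\Sy_{2d+1}$. By (\ref{swap}), if
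some $m_i$ or $n_j$ exceeds 1, then $G$ has a subgroup $\mu_2^I\rtimes H$ of
odd index with $I\neq\emptyset$ and $H$ of the form (\ref{fam}). The set $I$ is a
disjoint union of sets $\{\pm1,\ldots,\pm d\}$ and $\{1,\ldots,d\}$, each
permuted by its own factor $B_d$ or $\Sy_d$.

The stabilizer in $\Sy_d$ of a function is a product of symmetric groups.
Consider a function $a$ on $\{\pm1,\ldots,\pm d\}$. After acting by $B_d$,
we may assume $a(i)\geq a(-i)$ for $i>0$. Partition $\{1,\ldots,d\}$
according to the pair $(a(i),a(-i))$. The stabilizer of $a$ is a product over the
parts. A part of size $e$ contributes $B_e$ if the two values are equal.
Otherwise it contributes $\Sy_e$, on which $\chi$ is trivial. Hence every $H_a$
is isomorphic to a group (\ref{fam}) of order less than $|G|$, and Lemma
\ref{wreath} completes the induction.
\epf

In particular, $\Sy_n$, $D_m$, $\Al_n$, and $B_m\cong(B_m\times B_1)^+$ all
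have (S).

\section{\bf{Orders of Classes}}
\label{orders}

Fix a prime $p$, and localize all Chow groups at $p$. Let
$$M_G=\bigoplus_i\operatorname{Hom}(A^i_G,\F_p),$$
and let $\rho:H_*(G,\F_p)\rarr M_G$ be dual to the cycle map. It halves even
degrees and vanishes in odd degrees. For $r\geq1$, define two graded subspaces
$$\Psi_r(G)\subset\Phi_r(G)\subset M_G.$$
$\Phi_r(G)$ consists of the functionals which vanish on all classes killed by
$p^{r-1}$. $\Psi_r(G)$ is the image under $\rho$ of the classes which lift to
$H_*(G,\Z/p^r)$. Both are preserved by push-forwards and transfers. Both
are therefore the images of the corresponding spaces for a Sylow
$p$-subgroup. If $A^i_G$ is finite, the dimension of $\Phi_r(G)$ in degree $i$
is the number of cyclic summands of order at least $p^r$.

\begin{lm}
\label{split}
Suppose $A^i_G$ is finite for $i>0$ and $\Psi_r(G)=\Phi_r(G)$ for all $r$.
Then the cycle map of $G$ is split injective at $p$.
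\end{lm}
\bpf
Write $A^i_G=\bigoplus_j\Z/p^{r_j}$. The $j$-th coordinate modulo $p$ lies in
$\Phi_{r_j}(G)$. So it is the reduction of $f_j\circ \cl$ for a homomorphism
$f_j:H^{2i}(G,\Z)\rarr\Z/p^{r_j}$. The endomorphism $(f_j)\circ\cl$ of
$A^i_G$ is the identity modulo $p$, and hence is invertible.
\epf

The next lemma is the classical Pontryagin power (see [B]).

\begin{lm}
\label{power}
If $\xi\in H_{2i}(G,\F_p)$ lifts modulo $p^r$, then the image of
$\xi^{\times p}$ in $H_*(G\wr\Z/p,\F_p)$ lifts modulo $p^{r+1}$.
\end{lm}
\bpf
Let $y$ be a lift of $\xi$. The obstruction to lifting $y$ modulo $p^{r+1}$
is a Bockstein class $\beta_r y\in H_{2i-1}(G,\F_p)$. The obstruction for
$y^{\times p}$ is the sum of the $p$ cyclic permutations of
$\beta_r y\times\xi\times\cdots\times\xi$. These have the same image in the
homology of the wreath product.
\epf

Let $P_0=1$ and $P_{k+1}=P_k\wr\Z/p\subset \Sy_{p^{k+1}}$. From now on, $P$ and
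$P'$ denote products of groups $P_k$. For any $G$, there is an external power
$$N:A^i_G\rarr A^{pi}_{G\wr\Z/p}$$
which lifts the external power in cohomology ([T3, Chapter 8]). The
restriction of $N(z)$ to $G^p$ is $z^{\times p}$, so
$pN(z)=\tr(z^{\times p})$. Let $u$ be the first Chern class of a nontrivial
character of the quotient $\Z/p$.

We need the following results of Totaro [T2, \S\S 6--11]. The cycle map of
$P$ is split injective, $A^*_P$ is spanned by transferred Euler classes, and
$A^*_{P\times P'}=A^*_P\otimes A^*_{P'}$. The ring $A^*_P/p$ is detected on
elementary abelian subgroups, so it is reduced. Finally, $A^*_P/p$ has a
basis given by the following set $\cB(P)\subset A^*_P$. Let $\cB(P_0)=\{1\}$.
Let $\cB(P\times P')$ consist of the classes $b\times b'$ with $b\in \cB(P)$ and
$b'\in\cB(P')$. Let $\cB(P_{k+1})$ consist of the classes
$$\tr(b_1\times\cdots\times b_p),\qquad N(b),\qquad u^jN(b)\quad (j>0),$$
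where $b,b_i\in\cB(P_k)$ and $(b_1,\ldots,b_p)$ runs over nonconstant
sequences up to rotation.

Define a height $h$ on $\cB(P)$ by $h(1)=\infty$,
$h(b\times b')=\min(h(b),h(b'))$, and
$$h(\tr(b_1\times\cdots\times b_p))=\min h(b_i),\qquad
h(N(b))=h(b)+1,$$
and $h(u^jN(b))=1$ for $j>0$. By induction, $p^{h(b)}b=0$ for $b\neq 1$. Let
$\{b^\vee\}$ be the dual basis of $M_P$.

Define subspaces $W_r(P)\subset H_{even}(P,\F_p)$ as follows. If $r=1$ or
$P=P_0$, take the whole space. For $r\geq 2$, let
$W_r(P\times P')=W_r(P)\otimes W_r(P')$, and let $W_r(P_{k+1})$ be spanned by
the images of $W_r(P_k)^{\otimes p}$ and of the classes $\xi^{\times p}$ with
$\xi\in W_{r-1}(P_k)$ homogeneous.

\begin{lm}
\label{sylow}
$\Phi_r(P)=\rho W_r(P)=\operatorname{span}\{b^\vee: h(b)\geq r\}$.
\end{lm}
\bpf
By Lemma \ref{power} and the equation $p^{h(b)}b=0$,
$$\rho W_r(P)\subset\Phi_r(P)\subset\operatorname{span}\{b^\vee:h(b)\geq r\}.$$
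For $r=1$, equality holds because the cycle map is injective modulo $p$. Let
$r\geq2$. Restricting $\cB(P_{k+1})$ to $P_k^p$ shows that
$\tr(b_1\times\cdots\times b_p)^\vee$ and $N(b)^\vee$ are the push-forwards of
$b_1^\vee\times\cdots\times b_p^\vee$ and $(b^\vee)^{\times p}$. By induction,
every $b^\vee$ with $h(b)\geq r$ lies in $\rho W_r(P)$.
\epf

\section{\bf{The Prime 2}}
\label{two}

Let $p=2$, and take homology with coefficients in $\F_2$. For groups with
(S), identify $M_G$ with $H_*(G)$ by $\kappa$. Then $\rho$ is dual to squaring
and commutes with cross products.

Let $\Gamma_m$ be either the sequence $\Sy_{2m}$ or the sequence $B_m$. The
inclusions $\Gamma_m\times\Gamma_n\subset\Gamma_{m+n}$ define commutative
products on
$$\cH=\bigoplus_{m\geq0}H_*(\Gamma_m),\qquad
\cH^+=\bigoplus_{m\geq1}H_*(\Gamma_m^+).$$
We call $m$ the weight. Let $e_j$ be the generator of $H_j(\Gamma_1)$. For
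$x\in H_*(\Gamma_m)$, let $Q_jx\in H_*(\Gamma_{2m})$ be the image of the
standard class $e_j\otimes x\otimes x\in H_*(\Gamma_m\wr\Z/2)$. By [N] and
[CLM, I.4.1],
$$\cH=\F_2[e_0,e_1,\ldots]\otimes\cC.$$
Here $\cC$ is the polynomial ring on the classes
$Q_{i_1}\cdots Q_{i_l}e_j$ with $l\geq 1$ and $0<i_1\leq\cdots\leq i_l$. For
$B_m$, the index $j\geq 0$ is arbitrary. For $\Sy_{2m}$, we require
$j\geq i_l$.

Recall that the kernel of the restriction from $G\wr\Z/2$ to the diagonal
subgroup $G\times\Z/2$ in cohomology consists of the transfers from $G^2$.
Hence $e_j\otimes x\otimes x$ comes from $G\times\Z/2$. By induction, each
generator of $\cC$ of weight $m$ comes from an elementary abelian subgroup of
$\Gamma_m^+$ which is transitive on the $2m$ letters. Two consequences will
be used.

First, the transfers to the subgroups $\Gamma_m\times\Gamma_n$ define a map
$\Delta:\cH\rarr\cH\otimes\cH$. It is a ring homomorphism by the double coset
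formula (see [ST]). Transfers from an elementary abelian group to proper
subgroups vanish. Therefore all the polynomial generators of $\cH$ are
primitive for $\Delta$.

Second, consider the Gysin sequence, which is studied in dual form in [GS]:
$$H_{i+1}(\Gamma_m)\stackrel{\partial}{\rarr}H_i(\Gamma_m)
\stackrel{\tau}{\rarr}H_i(\Gamma_m^+)\stackrel{\pi}{\rarr}H_i(\Gamma_m)
\stackrel{\partial}{\rarr}H_{i-1}(\Gamma_m).$$
Here $\tau$ is the transfer and $\partial$ is the cap product with $\chi$.
The map $\pi$ is multiplicative, and $\tau(x)\,\eta=\tau(x\,\pi(\eta))$ by the
double coset formula. The map $\partial$ is a derivation which vanishes on
$\cC$ and sends $e_j$ to $e_{j-1}$. It is surjective on $H_*(\mu_2^m)$ for
$m\geq1$, being dual to multiplication by a nonzero linear form. Hence
\begin{equation}
\label{ker}
\ker\tau=\operatorname{im}\partial=(e_0,e_1,\ldots)\subset\cH.
\end{equation}
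In particular, $\tau$ is injective on $\cC$ in positive weight.

Let $r\geq2$ and $q=2^{r-1}$. Let $\cC_r\subset\cC$ be the subring of $q$-th
powers, and let
$$\cH_r=\F_2[e_0,e_1^q,e_2^q,\ldots]\otimes\cC_r.$$
A Sylow subgroup $P$ of $\Gamma_m$ is a product of groups $P_k$ with $k\geq1$.
The image of $W_r(P)$ lies in $\cH_r$, and $\rho$ preserves $\cH_r$. By Lemma
\ref{sylow},
\begin{equation}
\label{upper}
\Phi_r(\Gamma_m)\subset\cH_r.
\end{equation}
Let $\Psi_r\subset \Phi_r\subset\cH^+$ be the sums over $m$ of the spaces
$\Psi_r(\Gamma_m^+)\subset\Phi_r(\Gamma_m^+)$. We will compute the kernel and
the image of $\pi$ on both.

\begin{lm}
\label{lift}
Let $P$ be a nontrivial product of groups $P_k$ with $k\geq1$. The image of
$\tr:A^*_{P^+}\rarr A^*_P/2$ is spanned by a subset $\cB^0(P)$ of $\cB(P)$.
Each $b\in\cB^0(P)$ is the image of a class $b^+$ with $2^{h(b)}b^+=0$.
\end{lm}
\bpf
Let $\cB^0(P_1)$ be empty. Let $\cB^0(P\times P')$ consist of the $b\times b'$
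with $b\in\cB^0(P)$ and $b'\in\cB^0(P')$. Let $\cB^0(P_{k+1})$ consist of the
$\tr(b\times b')$ and $N(b)$ with $b,b'\in\cB^0(P_k)$, together with all the
basis elements divisible by $u$.

We construct $b^+$ inductively. The classes $b\times b'$ and $\tr(b\times b')$
are transfers of $b^+\times b'^+$. Next, let $\psi$ be the character of $D_2$
with $\psi(\sigma_\pm)=\mp1$. Then $\tr_{D_2}^{B_2}c_1(\psi)=u$. The character
$\chi$ of $P_k$ induces a surjection $P_{k+1}\rarr B_2$, and the preimage of
$D_2$ is $P_{k+1}^+$. Pulling back, we see that every multiple of $u$ is the
transfer of a class killed by 2. Finally, $N(b^+)$ is a class on
$P_k^+\wr\Z/2\subset P_{k+1}^+$ killed by $2^{h(b)+1}$. Its transfer to
$P_{k+1}$ restricts to $b\times b$ modulo 2. So this transfer differs from
$N(b)$ by a multiple of $u$ modulo 2.

The image of $\tr$ lies in the annihilator $K_P$ of $c=c_1(\chi)$ in
$A^*_P/2$. It remains to show that $K_P$ lies in the span of $\cB^0(P)$.
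Since $A^*_P/2$ is reduced, $c$ acts injectively on $R=(A^*_P/2)/K_P$.
Then $c\otimes1+1\otimes c$ acts injectively on $R\otimes A^*_{P'}/2$, as the
component of highest degree in $R$ shows. By symmetry,
$K_{P\times P'}\subset K_P\otimes K_{P'}$. This settles products. An element of
$K_{P_{k+1}}$ restricts to an element of $K_{P_k}\otimes K_{P_k}$. So it
involves $\tr(b\times b')$ and $N(b)$ only for $b,b'\in\cB^0(P_k)$.
\epf

\begin{lm}
\label{kernel}
$\Phi_r\cap\ker\pi=\Psi_r\cap\ker\pi=\tau(\cC_r)$.
\end{lm}
\bpf
By (S3), $\Psi_1(\Gamma_m)=H_*(\Gamma_m)$. Lemma \ref{power} then shows that the
weight $m$ part of $\cC_r$ lies in $\Psi_r(\Gamma_m)$. So
$\tau(\cC_r)\subset\Psi_r$.

Conversely, let $\tau(x)\in\Phi_r(\Gamma_m^+)$. Let $y\in M_P$ be the transfer
of $x$ to a Sylow subgroup $P$. The push-forward of $y$ is $x$. The
functional $y\circ\tr_{P^+}^P$ is a transfer of $\tau(x)$, so it lies in
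$\Phi_r(P^+)$. By Lemma \ref{lift}, $y(b)=0$ for $b\in\cB^0(P)$ with $h(b)<r$. By
Lemma \ref{sylow}, the functional
$$y'=\sum_{b\in\cB^0(P)}y(b)\,b^\vee$$
lies in $\Phi_r(P)$. Moreover, $y'$ and $y$ have the same transfer to $P^+$. Let
$x'\in\cH_r$ be the push-forward of $y'$. Since $\Gamma_m=P\,\Gamma_m^+$, the
double coset formula gives $\tau(x)=\tau(x')$. By (\ref{ker}), this class lies
in $\tau(\cC_r)$.
\epf

Call a monomial {\em exceptional} if it has the form $e_j^2c^2$, where $j>0$ and
$c$ is a monomial of $\cC$ (possibly 1).

\begin{lm}
\label{image}
The spaces $\pi(\Phi_r)$ and $\pi(\Psi_r)$ are equal. A basis consists of the
monomials of $\cH_r$ of positive weight, with the exceptional monomials
omitted when $r=2$.
\end{lm}
\bpf
We first lift the listed monomials to $\Psi_r$. The space $\Psi_r$ is closed
under products. Since $\Gamma_m^+\wr\Z/2\subset\Gamma_{2m}^+$, Lemma
\ref{power} shows that squaring maps $\Psi_r$ to $\Psi_{r+1}$ for all $r\geq 1$.
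Every $c\in\cC$ of positive weight lifts to $\cH^+=\Psi_1$, so $c^q$ lifts to
$\Psi_r$. The point class $e_0$ also lifts.

Let $r\geq3$. It suffices to lift $e_j^4$ to $\Psi_3(D_4)$ for $j>0$, since the
lift can be pushed forward to $\Al_8$ and then squared. Left multiplication on
the quaternions embeds the quaternion group $Q$ of order 8 in $D_4$. The
action of $Q$ on the unit sphere of $(\com^4)^j$ is free. Therefore the
Euler class $c_4(\com^4)^j$ generates $H^{8j}(Q,\Z)=\Z/8$. By the universal
coefficient theorem, it pairs to 1 with a class in $H_{8j}(Q,\Z/8)$. We obtain
an element $\phi\in\Psi_3(D_4)$ of degree $4j$ with $\pi(\phi)\neq0$. By
(\ref{upper}), $\pi(\phi)\in\cH_3$. The only nonzero element of $\cH_3$ of
weight 4 and degree $4j$ is $e_j^4$.

Let $r=2$. We must lift every product of at least two factors of the form
$e_0$ or $e_j^2$. Such a product is $\rho(\xi_1\cdots\xi_k)$, where $k\geq 2$ and
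each $\xi_l$ is $e_0$ or $e_{2j}^2$. Both $\partial$ and the Bockstein $\beta$
kill $\xi_l$. So $\xi_l=\pi(\eta_l)$ and $\beta\eta_l=\tau(x_l)$ for some
$\eta_l$ and $x_l$. By (\ref{ker}),
$$\beta(\eta_1\cdots\eta_k)=\sum_l\tau\Big(x_l\prod_{l'\neq l}\xi_{l'}\Big)=0.$$
Hence $\eta_1\cdots\eta_k$ lifts modulo 4, and $\rho(\eta_1\cdots\eta_k)$ is the
required element of $\Psi_2$.

By (\ref{upper}), it remains to exclude the exceptional monomials. Let
$\phi\in\Phi_2(\Gamma_m^+)$. After subtracting an element of $\Psi_2$, we may
assume
$$\pi(\phi)=\sum_{j>0}e_j^2c_j^2,\qquad c_j\in\cC.$$
The Sylow subgroup of $\Gamma_2^+$ is $\mu_2^2$, so $A^i_{\Gamma_2^+}$ is killed
by 2 for $i>0$. This settles $m=2$. Let $m>2$. Let $z\in A^i_{\Gamma_2}$ with
$i>0$, and let $v\in A^*_{\Gamma_{m-2}^+}$. By the double coset formula, the
restriction of
$$w=\tr_{\Gamma_2\times\Gamma_{m-2}^+}^{\Gamma_m}(z\times v)$$
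to $\Gamma_m^+$ is the transfer of $z|_{\Gamma_2^+}\times v$. It is killed by 2,
so $\langle w,\pi(\phi)\rangle=0$. By primitivity, the component of
$\Delta\pi(\phi)$ of weight $(2,m-2)$ is $\sum e_j^2\otimes c_j^2$. Thus
$$\sum_{j>0}\langle z,e_j^2\rangle\,\langle v,\tau(c_j^2)\rangle=0$$
for all $z$ and $v$. So $\tau(c_j^2)=0$ for all $j$, and $c_j=0$ by (\ref{ker}).
\epf

Lemmas \ref{kernel} and \ref{image} give $\Psi_r=\Phi_r$ for $r\geq2$, and (S3)
gives the case $r=1$. By Lemma \ref{split}, the cycle maps of $\Al_{2m}$ and
$D_m$ are split injective at 2. The same is true of $\Sy_n$ and $B_m$ by
Totaro's results, since split injectivity passes from a subgroup of odd index
to the whole group. It also passes to products of groups with (S), by (S2) and
the splitting of the K\"unneth sequence. The Weyl groups of types $G_2$,
$F_4$, $E_6$, $E_7$, $E_8$ contain
$$D_2,\quad B_4,\quad D_5,\quad D_6\times B_1,\quad D_8$$
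with indices 3, 3, 27, 63, 135. This proves Theorem 1 at the prime 2.

For Theorem 2, take $\Gamma_m=\Sy_{2m}$ and record a class of weight $m$ and
degree $i$ by $s^{2m}t^i$. The series of $\cH$ and $\cC$ are $F_1/(1-s^2)$ and
$C_1$. By the Gysin sequence and (\ref{ker}), the series of $\cH^+$ in positive
weight is
$$\frac{(1-t)F_1}{1-s^2}+(1+t)\,C_1.$$
The series of $\cH_r$, of $\cC_r$, and of the exceptional monomials are
$$\frac{F_r}{1-s^2},\qquad C_r,\qquad \frac{s^4t^2}{1-t^2}\,C_2.$$
Lemmas \ref{kernel} and \ref{image} now give the series of $\Phi_r$.

The inclusion $\Sy_{2m}\subset\Sy_{2m+1}$ is an isomorphism on mod 2 homology
[N]. By the Gysin sequence, so is $\Al_{2m}\subset\Al_{2m+1}$. The restriction
$A^*_{\Al_{2m+1}}\rarr A^*_{\Al_{2m}}$ is therefore a split injection which is
bijective modulo 2, and so is an isomorphism. Multiplying our series by $1+s$
yields the three formulas for $p=2$.

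\section{\bf{Odd Primes}}
\label{odd}

Let $p$ be odd. The Sylow $p$-subgroups of alternating groups and Weyl groups
are products of groups $P_k$. In the exceptional types they are elementary
abelian, apart from $P_2$, $P_2$, $P_2\times P_1$ for $E_6$, $E_7$, $E_8$ at
$p=3$. So Theorem 1 at $p$ follows by transfer from the results of Totaro
recalled in section \ref{orders}. Only the count in Theorem 2 remains.

For $\epsilon=0,1$, let
$$\cH^\epsilon=\bigoplus_{n\geq0}
H_*(\Sy_n,\F_p\otimes\operatorname{sgn}^\epsilon),$$
where $n$ is now the weight. For $n\geq2$, the weight $n$ parts of $\cH^0$ and
$\cH^1$ are the two eigenspaces of $\Sy_n/\Al_n$ on $H_*(\Al_n,\F_p)$.

We recall the structure of $\cH^\epsilon$ from [CLM, I.1.1 and I.4.1] and
[M, \S 2]. After degrees are raised by $\epsilon n$, it is the homology of the
free $E_\infty$-algebra on a class $\iota$ of degree $\epsilon$. It is the free
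graded commutative algebra on $\iota$ and the classes
$\beta^{\delta_1}Q^{s_1}\cdots\beta^{\delta_k}Q^{s_k}\iota$ which satisfy the
admissibility and excess conditions. Let $e_j$ generate $H_j(\Z/p,\F_p)$. Up
to a nonzero scalar, the class $e_j\otimes x^{\otimes p}$ maps to
$\beta^\delta Q^sx$ if $j=(2s-\deg x)(p-1)-\delta$ with $\delta\in\{0,1\}$. For
other $j$, it maps to zero.

Let $\cJ^\epsilon\subset\cH^\epsilon$ be the ideal generated by those generators
which contain a Bockstein. It contains the image of the derivation $\beta$. It
is stable under every $Q^s$ by the Cartan formula and the Adem relations, since
the latter preserve the number of Bocksteins.

\begin{lm}
\label{bock}
For $n\geq2$, the map $\rho$ identifies $M_{\Al_n}$ with the weight $n$ part of
$\cH^0/\cJ^0\oplus\cH^1/\cJ^1$.
\end{lm}
\bpf
The homology $H_*(P,\F_p)$ has a basis built inductively from cross products,
nonconstant tensors $x_1\otimes\cdots\otimes x_p$, and the classes
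$e_j\otimes x^{\otimes p}$ [N]. The class $u^lN(b)$ pairs with
$e_j\otimes x^{\otimes p}$ to zero if $j\neq2l$, and to a unit times
$\langle b,x\rangle^p$ if $j=2l$. By induction, the basis elements in which all
indices $j$ are even are dual to $\cB(P)$ up to units. The remaining basis
elements span the kernel of $\rho$.

For $P\subset \Al_n$, the remaining basis elements map into $\cJ^\epsilon$ by
the two properties of $\cJ^\epsilon$ above. Conversely, every monomial of
$\cJ^\epsilon$ of weight $n$ is, up to a unit, the image of such an element for
some $P\subset\Al_n$. The kernel of $\rho$ for $\Al_n$ is the image of the kernel
for a Sylow subgroup, and it contains the images of the kernels for all
subgroups. It is stable under $\Sy_n/\Al_n$. So it is the weight $n$ part of
$\cJ^0\oplus\cJ^1$. Finally, $\rho$ is surjective by Theorem 1.
\epf

The generators of $\cH^\epsilon/\cJ^\epsilon$ other than $\iota$ have the form
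$Q^{s_1}\cdots Q^{s_k}\iota$. Put
$$2i_l=2s_l-\deg(Q^{s_{l+1}}\cdots Q^{s_k}\iota).$$
Then $2i_l\equiv\epsilon\pmod 2$, and the admissibility and excess conditions
become $0<i_1\leq\cdots\leq i_k$. The weight and the Chow codimension of this
generator are the exponents of $s$ and $t$ in $m_I$. All the generators have
shifted degree congruent to $\epsilon$ modulo 2. Hence $\cH^0/\cJ^0$ is a polynomial
algebra with series $F_1/(1-s)$, and $\cH^1/\cJ^1$ is an exterior algebra with
series $(1+s)E$. Lemma \ref{bock} gives the formula for $r=1$.

Let $r\geq2$. The space $\Phi_r(\Al_n)$ is stable under $\Sy_n/\Al_n$, so it is the
sum of its two components. By Lemma \ref{sylow}, each component lies in the
subalgebra generated by $\iota$ and the $p^{r-1}$-th powers of homogeneous
elements. In the exterior algebra, this subalgebra is zero in weights
$n\geq2$. In the polynomial algebra, every monomial of this subalgebra of
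weight $n$ comes from $W_r(P)$ for some $P\subset\Al_n$. The series is therefore
$F_r/(1-s)$. This completes the proof of Theorem 2.

\end{document}
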